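\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{{\sf L}}
\newcommand{\ms}{{\sf e}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\pf}[1]{\par\smallskip\noindent{\rm See Section~\ref{#1} for the proof.}}

\begin{document}

\noindent{\Large\bf Path continuity of Markov processes: a necessary and\\[1mm] sufficient condition on the generator}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
We show that a right Markov process on a Lusin space has continuous paths if and only if its $L^1$-generator is local and every open set is, quasi-everywhere, the positivity set of a nonnegative function from the domain. The result localizes to open subsets. It replaces the sufficient condition of Beznea, C\^impean and R\"ockner by a strictly weaker one which is also necessary, and it does not assume that the paths have left limits. Examples show that locality alone is not sufficient, and that $L^1$ cannot be replaced by $L^p$ for any $p>1$. The method also gives cut-off functions in the domain of the $L^1$-generator of every conservative Feller diffusion and of every conservative local regular Dirichlet form.

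\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 60J35, 60J40, 60J45, 60J57, 60J60, 31C25, 47D07.

\tableofcontents

\section{Introduction}

The principle that continuous paths correspond to local generators goes back to Feller \cite{Fe} and Ray \cite{Ra}. For a Feller process on $\mathbb R^d$ whose generator is defined on $C_c^\infty$ it is a textbook theorem, see \cite[III.13]{RW}. On a general state space there are no distinguished test functions, and the standard characterizations of path continuity use other objects: the local property of a Dirichlet form \cite{FOT,MR}, or the local truncation property of a balayage space \cite{BH}. The relation between locality of a form and of its operator is discussed in \cite{Ak}. Localization of generators through the Dynkin operator, on locally compact spaces, is studied in \cite{KM}.

The work closest to ours is \cite{BCR}, where Beznea, C\^impean and R\"ockner consider a c\`adl\`ag right process on a Lusin space and its generator on $L^p(m)$. Their condition ${\rm Loc}_m(G)$ asks for point-separating quasi-continuous functions $f_n$, and continuous functions $\varphi_k(x)\nearrow x^+$, such that all the compositions $\varphi_k(f_n-\varepsilon)$ lie in the domain and the generator acts locally on them in the open set $G$. Their main theorem \cite[Theorem 3.6]{BCR} says that the process is then a diffusion in $G$.

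This condition is not necessary, and a converse meets a real obstacle. It is not clear that the domain of the generator of a diffusion contains any nonzero function vanishing on an open set. One cannot simply compose with a smooth function: on the Sierpi\'nski gasket, the square of a nonconstant function from the domain of the Laplacian is never in that domain \cite{BST}. The constructions of bump functions known to us beyond the smooth setting use quantitative information, such as sub-Gaussian heat kernel bounds or self-similarity \cite{RST}, \cite[Appendix A]{BKK}, or curvature bounds \cite{GM}.

We therefore ask for a property of the generator which is {\it equivalent} to path continuity, for an arbitrary right process. The answer is Theorem~\ref{t:main}: the $L^1$-generator must be local, and each open set must be the positivity set of a nonnegative function from its domain. We assume no left limits, Feller property, sector condition or square field operator. In fact the equivalence holds for one set at a time, even for processes with jumps. The times spent in a Borel set $D$ form an open set exactly when $D$ is the positivity set of some $u\ge0$ from the domain with $\LL u=0$ on $[u=0]$ (Theorem~\ref{t:set}). Two natural strengthenings of Theorem~\ref{t:main} are false. One cannot keep locality alone, and one cannot take $p>1$.

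Sufficiency is the easier half. It refines the classical argument based on Dynkin's formula, which also underlies \cite{BCR}. Necessity is the main contribution. We kill the process at a rate $V$ whose time integral diverges at the {\it beginning} of every excursion into $D$. A potential of the killed process then differs from the free potential by the potential of a function, and no measure on $\partial D$ appears. The use of a singular potential as a barrier is familiar from absorption semigroups \cite{AB}. Here $V$ is obtained from the Borel--Cantelli lemma, so no estimate on the process is needed.

Section~\ref{s:pre} fixes the setting and states the tools. Section~\ref{s:main} contains the main results. Section~\ref{s:app} treats martingale problems, cut-off functions and the counterexamples. All proofs are in Section~\ref{s:pf}, and the Appendix lists the facts on right processes that we use.

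One limitation should be kept in mind. The functions that we construct depend on the underlying measure, and their regularity is fine continuity outside an exceptional set. We do not claim that they are continuous.

\section{The framework and preliminary results}\label{s:pre}

\paragraph{Right processes and diffusions.}
Let $E$ be a Lusin topological space with a compatible metric $d$. Let $X$ be a Borel right process on $E$, with transition function $(P_t)$, resolvent $(U_\beta)$ and lifetime $\zeta$. The cemetery $\Delta$ is an isolated point, at which all functions on $E$ are set equal to $0$. The paths are right continuous, and left limits are not assumed. ``Measurable'' means universally measurable. For $G$ open, $X^G$ is the process killed on leaving $G$, and $\zeta^G$ is its lifetime. The Borel property of the kernels is used only in Theorem~\ref{t:set}, so the other results apply to $X^G$ as well.

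We fix a $\sigma$-finite measure $m$ and numbers $\alpha>\alpha_0\ge0$ such that
\begin{equation}\label{e:m}
e^{-\alpha_0t}\,mP_t\le m,\qquad t\ge0 .
\end{equation}
We write $U:=U_\alpha$, $Q_t:=e^{-\alpha t}P_t$ and $m(f):=\int f\,dm$. ``A.e.'' on $E$ refers to $m$. A property holds {\it quasi-everywhere} (q.e.) if, $\PP^m$-a.s., it holds at $X_t$ for all $t\in[0,\zeta)$.

\begin{rem}\label{r:m}
Condition \eqref{e:m} does not restrict $X$, since it holds for $m=\mu U_{\alpha_0}$ whenever $\mu$ is finite and $\alpha_0>0$. It also covers the setting of \cite{BCR}. Indeed, if the resolvent is strongly continuous on $L^p(m_0)$, then \cite[Lemma 2.14]{BCR} gives a measure $m$ of this form, equivalent to $m_0$, such that the generator on $L^1(m)$ extends the generator on $L^p(m_0)$.
\end{rem}

\begin{defi}
A right continuous process is a {\it diffusion in $G$} under a measure $\PP$ if, $\PP$-a.s., its path is continuous on every open time interval during which it stays in $G$. For $G=E$ we call it a {\it diffusion}.
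\end{defi}

For c\`adl\`ag processes this is the notion of \cite{BCR}. If $\Lambda$ is the event that this continuity fails, then $\theta_t^{-1}\Lambda\uparrow\Lambda$ as $t\downarrow0$. Hence $x\mapsto\PP^x(\Lambda)$ is excessive, and $X$ is a diffusion in $G$ under $\PP^m$ if and only if it is one under $\PP^x$ for q.e. $x$. We then say that $X$ is a {\it diffusion in $G$ q.e.} By the Markov property at rational times, this holds if and only if $X^G$ is a diffusion under $\PP^{m|_G}$.

\paragraph{The generator.}
The semigroup $(P_t)$ is strongly continuous on $L^1(m)$, see (A1) in the Appendix. Its generator is
\[
D(\LL)=U(L^1(m)),\qquad \LL Uf=\alpha Uf-f .
\]
For $u=Uf\in D(\LL)$, let $\wt u$ be the version equal to $Uf$ on $[U|f|<\infty]$ and to $0$ elsewhere. It is right continuous along $\PP^m$-almost every path, and $u$ determines it q.e. The generator of $X^G$ on $L^1(m|_G)$ is denoted by $\LL^G$.

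\begin{defi}
$\LL$ is {\it local in $G$} if, whenever $u\in D(\LL)$ vanishes a.e. on an open set $N\subset G$, also $\LL u=0$ a.e. on $N$. A generator is {\it local} if it is local in its whole state space.
\end{defi}

\paragraph{From test functions to paths.}
The first tool involves no Markov property. A subset of $[0,\infty)$ is {\it right closed} if it contains the limits of its decreasing sequences.

\begin{prop}\label{p:zero}
On a filtered probability space satisfying the usual conditions, let $Y\ge0$ be right continuous and adapted. Let $g$ be progressive with locally integrable paths, and suppose that $Y_t-Y_0-\int_0^tg_s\,ds$ is a local supermartingale. Let $Z$ be a progressive set with right closed sections. If a.s. $Y=0$ on $Z$ and $g\le0$ Lebesgue-a.e. on $Z$, then a.s. $Y=0$ on the closure $\ol Z$.
\pf{pf:1}
\end{prop}

\paragraph{From paths to test functions.}
For $0\le p\in L^1(m)$ put
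\[
\ms(p):=\liminf_{t\downarrow0}t^{-1}m(p-Q_tp).
\]

\begin{lem}\label{l:mass}
If $k\ge0$ is measurable and $Uk\le p$ a.e., then $m(k)\le\ms(p)$. Moreover, $\ms(Uh)=m(h)$ for $0\le h\in L^1(m)$.
\pf{pf:1}
\end{lem}

Call a measurable function $\rho:E\to[0,1]$ {\it admissible} if $\rho(X)$ is right continuous $\PP^x$-a.s. for every $x$, and $\PP^m$-a.s.
\begin{equation}\label{e:adm}
\liminf_{s\uparrow t}\rho(X_s)>0\quad\text{for every $t>0$ such that }\rho(X_t)>0 .
\end{equation}
If $X$ is a diffusion q.e., every continuous $\rho:E\to[0,1]$ is admissible. The following proposition is the key to all our converse statements.

\begin{prop}\label{p:abs}
Let $\rho$ be admissible and $D:=[\rho>0]$. There are constants $c_n\in(0,\infty)$ such that
\[
V:=\sum_{n\ge1}c_n1_{[0<\rho<1/n]},\qquad
Wh(x):=\EE^x\int_0^\infty 1_{\{\inf_{s\le t}\rho(X_s)>0\}}\,e^{-\alpha t-\int_0^tV(X_s)ds}\,h(X_t)\,dt
\]
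have the following properties, for every measurable $h\ge0$ vanishing outside $D$.
\begin{enumerate}[(i)]
\item $Wh=0$ outside $D$, $m(VWh)\le m(h)$, and
\begin{equation}\label{e:res}
Uh=Wh+U(VWh)\quad\text{a.e.}
\end{equation}
\item If $h$ is bounded, integrable and strictly positive on $D$, then $u:=Wh$ is a bounded nonnegative element of $D(\LL)$, $[\wt u>0]=D$ q.e., and $\LL u=0$ a.e. outside $D$.
\end{enumerate}
\pf{pf:1}
\end{prop}

\section{The main results}\label{s:main}

We begin with the characterization of diffusions. In (ii) and (iii) below, versions and ``q.e.'' refer to $X^G$. For $G=E$ we have $X^G=X$ and $\LL^G=\LL$.

\begin{thm}\label{t:main}
For an open set $G\subset E$ the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is a diffusion in $G$ q.e.
\item $\LL^G$ is local, and for every open $D\subset G$ there is a bounded $u\in D(\LL^G)$ such that $u\ge0$ and $[\wt u>0]=D$ q.e.
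\item For every $D$ in some countable base of $G$ there are $u_n\in D(\LL^G)$, $u_n\ge0$, such that
\[
u_n=0\ \text{ and }\ \LL^Gu_n\le0\ \text{ a.e. on }G\setminus D,\qquad \sup_n\wt u_n>0\ \text{ q.e. on }D .
\]
\end{enumerate}
\pf{pf:2}
\end{thm}

\begin{rem}
For a c\`adl\`ag process, ${\rm Loc}_m(G)$ implies these conditions by \cite[Theorem 3.6(i)]{BCR}. This can also be read off from Proposition~\ref{p:zero}. The functions $u=\varphi_k(f_n-\varepsilon)$ satisfy $u=\LL u=0$ a.e. on $G\cap[f_n<\varepsilon]$. Taking $Z=\{t<\zeta^G:f_n(X_t)\le\varepsilon'\}$, with rationals $\varepsilon'<\varepsilon$, we get $f_n(X_t)\le\liminf_{s\uparrow t}f_n(X_s)$ on $(0,\zeta^G)$. Quasi-continuity and separation then exclude jumps, as in Step I of the proof in \cite{BCR}. The converse implication fails, see Proposition~\ref{p:ex3}.
\end{rem}

\paragraph{One set at a time.}
A path is continuous when the preimage of each open set is open. The next theorem identifies all the Borel sets with open preimage, whether or not $X$ has jumps.

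\begin{thm}\label{t:set}
For a Borel set $D\subset E$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\{t\ge0:X_t\in D\}$ is open in $[0,\infty)$, $\PP^m$-a.s.
\item There is $u\in D(\LL)$ such that $u\ge0$, $[\wt u>0]=D$ q.e., and $\LL u=0$ a.e. on $[u=0]$.
\end{enumerate}
In that case $u$ can be chosen bounded.
\pf{pf:2}
\end{thm}

\paragraph{Jumps that start in $G$.}
A diffusion in $G$ may jump from $G$ to $E\setminus G$. Such jumps are seen by $\LL$, which is why Theorem~\ref{t:main} is stated with $\LL^G$. For instance, let $X$ jump at rate $1$ between the points of $E=\{0,1\}$, and take $G=\{0\}$ and $u=1_{\{1\}}$. Then $X^G$ is a diffusion and $u=0$ on $G$, but $\LL u(0)=1$. Thus the partial converse \cite[Theorem 3.6(ii)]{BCR} needs a further assumption when $G\ne E$. The exact statement for $\LL$ is as follows.

\begin{thm}\label{t:dep}
Let $G$ be open, and suppose that $\PP^m$-a.s. the paths have left limits in $E$ on $(0,\zeta)$. The following are equivalent.
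\begin{enumerate}[(i)]
\item $\PP^m$-a.s., $X_t=X_{t-}$ for every $t\in(0,\zeta)$ such that $X_{t-}\in G$.
\item $\LL$ is local in $G$, and for every set $F\subset G$ which is closed in $E$ there is a bounded $u\in D(\LL)$ such that $u\ge0$ and $[\wt u=0]=F$ q.e.
\end{enumerate}
\pf{pf:2}
\end{thm}

\paragraph{A fixed starting point.}
Exceptional starting points are avoided by varying $m$, a device taken from \cite{BCR}.

\begin{coro}\label{c:x}
Let $x\in E$ and $\alpha_0>0$. Then $X$ is a diffusion in $G$ under $\PP^x$ if and only if condition (ii), or equivalently (iii), of Theorem~\ref{t:main} holds for $m=\delta_xU_{\alpha_0}$.
\pf{pf:2}
\end{coro}

\paragraph{Cutting off inside the domain.}
Iterating the construction allows us to prescribe the function on two sets. For disjoint open sets $N_0,N_1$ define
\begin{gather*}
T_0:=\inf\{t\ge0:X_t\in N_1\},\\
R_n:=\inf\{t\ge T_n:X_t\in N_0\},\qquad T_{n+1}:=\inf\{t\ge R_n:X_t\in N_1\}.
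\end{gather*}

\begin{thm}\label{t:cut}
Let $X$ be a diffusion q.e., and let $A_0\subset N_0$ and $A_1\subset N_1$ be closed sets. Suppose that there is $p\in L^1(m)$ with $\ms(p)<\infty$ and
\begin{equation}\label{e:cross}
\EE^x\sum_{n\ge0}e^{-\alpha T_n}\le p(x)\quad\text{for a.e. }x .
\end{equation}
Let $v=Uh$ with $0\le h\le\alpha$; if $X$ is conservative, one may take $v=1$. Then there is $u\in D(\LL)$ such that $\|\alpha u-\LL u\|_{L^1(m)}\le2\,\ms(p)$ and, almost everywhere,
\[
0\le u\le v,\qquad u=0\ \text{ on }A_0,\qquad u=v\ \text{ on }A_1 .
\]
\pf{pf:2}
\end{thm}

\section{Applications and examples}\label{s:app}

\subsection{Martingale problems without the Markov property}

In this subsection $X$ is any right continuous adapted process in $E\cup\{\Delta\}$, absorbed at $\Delta$ at time $\zeta$, on a space satisfying the usual conditions. Let $\mathcal D$ be a family of nonnegative continuous functions on $E$. Suppose that for each $u\in\mathcal D$ the process
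\[
u(X_t)-u(X_0)-\int_0^tg^u_s\,ds
\]
is a local supermartingale, where $g^u$ is progressive with locally integrable paths. Say that $u$ is {\it flat} on a set $A$ if $u=0$ on $A$ and $g^u_t\le0$ whenever $X_t\in A$.

\begin{coro}\label{c:mp}
Each of the following conditions implies that $X$ is a diffusion in the open set $G$.
\begin{enumerate}[(i)]
\item For every $y\in G$ and every neighbourhood $D$ of $y$, some $u\in\mathcal D$ with $u(y)>0$ is flat on $G\setminus D$.
\item $X$ has left limits in $E$ on $(0,\zeta)$. Moreover, for all distinct $x\in\ol G$ and $y\in G$, some $u\in\mathcal D$ with $u(y)>0$ is flat on $G\cap N$ for a neighbourhood $N$ of $x$.
\end{enumerate}
\pf{pf:3}
\end{coro}

Condition (ii) is satisfied by the nonnegative cylindrical test functions for the operators on Hilbert spaces in \cite[Section 4.1]{BCR}. So every c\`adl\`ag solution of the corresponding local martingale problem, Markov or not, is a diffusion in the open set where the L\'evy kernel vanishes.

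\subsection{Cut-off functions for Feller diffusions and Dirichlet forms}

\begin{coro}\label{c:cut}
Let $E$ be locally compact, $m$ a Radon measure, and $X$ a conservative diffusion. Assume one of the following:
\begin{enumerate}[(a)]
\item $(P_t)$ is a strongly continuous semigroup on $C_0(E)$;
\item $X$ is the Hunt process of a regular symmetric Dirichlet form on $L^2(m)$.
\end{enumerate}
Let $K\subset D$, with $K$ compact and $D$ open. Then there is $u\in D(\LL)$ such that, almost everywhere, $0\le u\le1$, $u=1$ on a neighbourhood of $K$, and $u=0$ outside a compact subset of $D$.
\pf{pf:3}
\end{coro}

In case (b) the proof bounds $\|\alpha u-\LL u\|_{L^1}$ by twice a condenser capacity. For the Laplacian, the relation between capacity and the $L^1$-norm of $\Delta u$, with the same factor $2$, is due to Brezis, Marcus and Ponce \cite{BMP}. Our functions are much less regular than those of \cite{RST}, but Proposition~\ref{p:ex2} shows that in case (b) the exponent $1$ cannot be raised.

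\subsection{Three counterexamples}

\paragraph{Locality alone is not sufficient.}
This example is modelled on Feller's nonlocal boundary conditions. Let $E=[0,1]$ with Lebesgue measure. Choose points $a_j,b_j\in(0,1)$, all distinct, such that the pairs $(a_j,b_j)$ are dense in $E^2$. Let $X$ be the Hunt process of the regular Dirichlet form
\[
\mathcal E(u,u)=\int_0^1(u')^2dx+\sum_{j\ge1}2^{-j}\big(u(a_j)-u(b_j)\big)^2,\qquad u\in H^1(0,1).
\]

\begin{prop}\label{p:ex1}
The generator $\LL$ is local, but $X$ is not a diffusion q.e.
\pf{pf:3}
\end{prop}

\paragraph{The exponent $1$ is sharp.}
Let $E\subset\mathbb R^2$ be the union of the segment $[0,1]\times\{0\}$ and the arcs $E_j=\{(s,s(1-s)/j):0\le s\le1\}$, $j\ge1$. This set is compact, and each arc joins $a=(0,0)$ to $b=(1,0)$. Let $m$ be $2^{-j^2}ds$ on $E_j$ and zero on the segment. Write $u_j(s)$ for the restriction of $u$ to $E_j$, and put
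\[
\mathcal E(u,u)=\sum_{j\ge1}2^{-j}\int_0^1(u_j')^2ds .
\]
The domain consists of the $u\in L^2(m)$ of finite energy such that the $u_j\in H^1(0,1)$ have a common value at $0$ and a common value at $1$.

\begin{prop}\label{p:ex2}
This is a strongly local regular Dirichlet form, so it is associated with a diffusion. The point $b$ has positive capacity. If $p>1$ and $u\in U(L^p(m))$ vanishes a.e. on $[s<1/2]$, then $\wt u(b)=0$. Hence Theorem~\ref{t:main} and Corollary~\ref{c:cut}(b) fail for the $L^p$-generator, for every $p>1$.
\pf{pf:3}
\end{prop}

\paragraph{Condition ${\rm Loc}_m$ is not necessary.}
Enumerate the rationals as $(q_j)_{j\ge1}$. Let $X$ be the uniform motion to the right on $E=\mathbb R$, killed with probability $2^{-j}$ on arriving at $q_j$. It is a right process with continuous paths on $[0,\zeta)$, so it satisfies the conditions of Theorem~\ref{t:main}.

\begin{prop}\label{p:ex3}
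Condition ${\rm Loc}_{m_0}(E)$ of \cite{BCR} fails for every $p\ge1$ and every $m_0\ne0$ such that the resolvent is strongly continuous on $L^p(m_0)$.
\pf{pf:3}
\end{prop}

\section{Proofs}\label{s:pf}

The labels (A1)--(A4) refer to the Appendix.

\subsection{Proofs for Section \ref{s:pre}}\label{pf:1}

\begin{proof}[Proof of Proposition \ref{p:zero}]
Let $\tau$ be a bounded stopping time which reduces the local supermartingale and for which $\int_0^\tau|g_s|ds$ is bounded. Fix $a>0$. It suffices to show that
\[
B:=\{Y_t>a\text{ for some }t\in\ol Z\cap[0,\tau]\}
\]
is a null set. For $\delta>0$ and $k\ge0$ define the stopping times
\[
S_k:=\inf(Z\cap[k\delta,\infty))\wedge(k+1)\delta\wedge\tau,\qquad
S_k':=\inf\{t\ge S_k:Y_t>a\}\wedge(k+1)\delta\wedge\tau .
\]
If $S_k<(k+1)\delta\wedge\tau$, then $S_k\in Z$ and $Y_{S_k}=0$. Otherwise $S_k'=S_k$. In both cases $Y_{S_k'}-Y_{S_k}\ge0$.

Suppose that $t\in\ol Z\cap[0,\tau]$ and $Y_t>a$. Then $t\notin Z$, so $t$ is a limit from the left of points of $Z$. Choose $k$ with $k\delta<t\le(k+1)\delta$. Then $S_k<t$, and right continuity gives $Y_{S_k'}-Y_{S_k}\ge a$. By optional sampling,
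\[
a\,\PP(B)\le\sum_k\EE[Y_{S_k'}-Y_{S_k}]\le\sum_k\EE\int_{S_k}^{S_k'}g_s^+ds
\le\EE\int_0^\tau g_s^+1_{\{{\rm dist}(s,Z)\le\delta\}}\,ds .
\]
As $\delta\downarrow0$ the right side tends to $\EE\int_0^\tau g_s^+1_{\ol Z}(s)\,ds$. Each point of $\ol Z\setminus Z$ is the left endpoint of a component of the complement of $\ol Z$, so $\ol Z\setminus Z$ is countable. The limit is therefore $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mass}]
The function $w=p-Uk$ is nonnegative and integrable, so $m(w-Q_tw)\ge0$ by \eqref{e:m}. Hence, for every integrable $k'$ with $0\le k'\le k$,
\[
m(p-Q_tp)\ge m(Uk-Q_tUk)=\int_0^tm(Q_sk)\,ds\ge\int_0^tm(Q_sk')\,ds .
\]
By (A1), $\ms(p)\ge m(k')$. Now let $k'\uparrow k$. The equality in the display, with $h$ in place of $k$, gives $\ms(Uh)=m(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:abs}]
Let $\mu$ be a probability measure equivalent to $m$. Put
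\[
O:=\{t\ge0:\rho(X_t)>0\},\qquad I(s,t):=1_{\{\inf_{r\in[s,t]}\rho(X_r)>0\}} .
\]
By admissibility, $\PP^\mu$-a.s. the set $O$ is open in $[0,\infty)$ and $\rho(X)$ is bounded away from $0$ on compact subsets of $O$. We consider only such paths. For them, $I(s,t)=1$ if and only if $[s,t]\subset O$.

\smallskip\noindent{\bf Step I: the choice of $V$.}
Let $\Gamma:=\{(\omega,t):t\in O,\ I(0,t)=0\}$, and let $\Pi$ be the restriction to $\Gamma$ of the finite measure $\PP^\mu\otimes e^{-t}dt$. For $(\omega,t)\in\Gamma$, the component of $O$ containing $t$ has a left endpoint $\gamma\in[0,t)$ which is not in $O$. By right continuity, $\rho(X_s)\to0$ as $s\downarrow\gamma$. Therefore
\[
\ell_n(\omega,t):=\int_0^tI(s,t)1_{\{\rho(X_s)<1/n\}}\,ds>0\quad\text{on }\Gamma .
\]
Choose $c_n$ so large that $\Pi(c_n\ell_n<1)\le2^{-n}$. By the Borel--Cantelli lemma,
\[
\int_\gamma^tV(X_s)\,ds=\sum_nc_n\ell_n=\infty\qquad\Pi\text{-a.e.}
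\]
On the other hand, $V$ is bounded on each set $[\rho\ge\varepsilon]$, so $V(X)$ is bounded on compact subsets of $O$. Every component of $O$ has positive length. It follows that $\PP^\mu$-a.s. the integral above is infinite for {\it all} $t$ with $(\omega,t)\in\Gamma$.

\smallskip\noindent{\bf Step II: a pathwise identity.}
We claim that $\PP^\mu$-a.s., for all $t\in O$ and $r\in[0,t]$,
\begin{equation}\label{e:path}
I(r,t)\,e^{-\int_r^tV(X_z)dz}+\int_r^tV(X_s)\,I(s,t)\,e^{-\int_s^tV(X_z)dz}\,ds=1 .
\end{equation}
If $[r,t]\subset O$, this is the fundamental theorem of calculus. Otherwise $(\omega,t)\in\Gamma$ and $r\le\gamma$. The first term then vanishes, and the second equals $1-\lim_{s\downarrow\gamma}\exp(-\int_s^tV(X_z)dz)$, which is $1$ by Step I.

\smallskip\noindent{\bf Step III: proof of (i).}
Let $E_0$ be the set of $x\in E$ such that, $\PP^x$-a.s., \eqref{e:path} holds with $r=0$ for almost every $t\in O$. Step II holds for all $r$ simultaneously. So the strong Markov property gives
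\begin{equation}\label{e:E0}
X_T\in E_0\cup\{\Delta\}\quad\PP^\mu\text{-a.s., for every finite stopping time }T .
\end{equation}
In particular $m(E\setminus E_0)=0$. For $x\in E_0$, multiply \eqref{e:path} with $r=0$ by $e^{-\alpha t}h(X_t)$, which vanishes for $t\notin O$, and integrate with respect to $\PP^x\otimes dt$. Tonelli's theorem and the Markov property at time $s$ give
\[
Uh(x)=Wh(x)+\EE^x\int_0^\infty e^{-\alpha s}V(X_s)\,Wh(X_s)\,ds .
\]
Thus \eqref{e:res} holds at every point of $E_0$. If $m(h)<\infty$, Lemma~\ref{l:mass} with $p=Uh$ gives $m(VWh)\le m(h)$. It is clear from the definition that $Wh=0$ outside $D$.

\smallskip\noindent{\bf Step IV: proof of (ii).}
By (i), $f:=h-VWh$ is integrable and $u=Uf$ on $E_0$. So $u\in D(\LL)$ and $0\le u\le\|h\|_\infty/\alpha$. Both $u$ and $f$ vanish outside $D$, hence so does $\LL u=\alpha u-f$.

By right continuity of $\rho(X)$, we have $Wh(x)>0$ for every $x\in D$. Also $\wt u=Wh$ on $E_0$. By \eqref{e:E0}, the events $\{\wt u(X_T)>0\}$ and $\{\rho(X_T)>0\}$ therefore agree $\PP^\mu$-a.s., for every finite stopping time $T$. The processes $\wt u(X)$ and $\rho(X)$ are right continuous and adapted, hence optional. The optional section theorem shows that $[\wt u>0]=D$ q.e.
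\end{proof}

\subsection{Proofs for Section \ref{s:main}}\label{pf:2}

For $0\le u=Uf\in D(\LL)$ we apply Proposition~\ref{p:zero} under $\PP^x$, for a.e. $x$, to
\begin{equation}\label{e:Y}
Y_t=e^{-\alpha t}\wt u(X_t),\qquad g_t=-e^{-\alpha t}f(X_t).
\end{equation}
This is allowed by (A2) and (A3). Note that $-f=\LL u$ a.e. on $[u=0]$. We start with Theorem~\ref{t:dep}, which is used for Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem \ref{t:dep}]
(i)$\Rightarrow$(ii). Let $F\subset G$ be closed and $\rho:=1\wedge d(\cdot,F)$. If $0<t<\zeta$ and $\liminf_{s\uparrow t}\rho(X_s)=0$, then $X_{t-}\in F$, so $X_t\in F$ by (i). Hence $\rho$ is admissible, and Proposition~\ref{p:abs}(ii) provides $u$.

To prove locality, let $u=Uf\in D(\LL)$ vanish a.e. on an open set $N\subset G$. By (A3), $\wt u=0$ q.e. on $N$. Let $H$ be open with $\ol H\subset N$, and let $T$ be the exit time from $H$. For a.e. $x\in H$, (i) gives $X_T\in\ol H\cup\{\Delta\}$ $\PP^x$-a.s. on $\{T<\infty\}$. Stopping the martingale in (A2) at $T$ we get
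\[
\EE^x\int_0^Te^{-\alpha t}f(X_t)\,dt=\wt u(x)-\EE^x[e^{-\alpha T}\wt u(X_T)]=0 .
\]
The left side is the $\alpha$-resolvent of $X^H$ applied to $f|_H$. This operator is injective on $L^1(m|_H)$, by (A1) for $X^H$. So $f=0$ a.e. on $H$. Countably many such sets $H$ cover $N$, and thus $\LL u=\alpha u-f=0$ a.e. on $N$.

(ii)$\Rightarrow$(i). Let $B,B'$ belong to a countable base of $E$, with $\ol B\subset B'$ and $\ol{B'}\subset G$. Take the function $u$ given by (ii) for $F=\ol{B'}$. By locality, $\LL u=0$ a.e. on $B'$. Apply Proposition~\ref{p:zero} to \eqref{e:Y} and $Z=\{t:X_t\in\ol B\}$. If $0<t<\zeta$ and $X_{t-}\in B$, then $t\in\ol Z$. Hence $\wt u(X_t)=0$, that is, $X_t\in\ol{B'}$. Outside one $\PP^m$-null set this holds for all $t$ and all pairs $B,B'$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The measure $m|_G$ satisfies \eqref{e:m} for $X^G$, and (i) says that $X^G$ is a diffusion under $\PP^{m|_G}$. So we may replace $X$ by $X^G$ and assume $G=E$.

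(i)$\Rightarrow$(ii). The paths have left limits on $(0,\zeta)$, $\PP^m$-a.s. Apply Theorem~\ref{t:dep} with $G=E$ and $F=E\setminus D$.

(ii)$\Rightarrow$(iii). Write $D=\bigcup_nD_n$ with $D_n$ open and $\ol{D_n}\subset D$. Let $u_n$ be given by (ii) for $D_n$. By locality, $u_n=\LL u_n=0$ a.e. on $E\setminus\ol{D_n}$, which contains $E\setminus D$.

(iii)$\Rightarrow$(i). Let $D,D'$ belong to the base, with $\ol D\subset D'$, and let $(u_n)$ correspond to $D$. The set $Z=\{t\ge0:X_t\notin D'\}$ is right closed. By (A3), $\wt u_n=0$ q.e. on the open set $E\setminus\ol D$. So the processes \eqref{e:Y} built from $u_n$ satisfy $Y=0$ on $Z$ and $g\le0$ a.e. on $Z$. By Proposition~\ref{p:zero}, $\PP^m$-a.s. all the $\wt u_n(X)$ vanish on $\ol Z$.

Consequently, if $X_t\in D$ then $t\notin\ol Z$, which means that $X_s\in D'$ for all $s$ near $t$. Outside one null set this holds for all $t$ and all pairs $D,D'$. Hence the path is continuous on $[0,\zeta)$.
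\end{proof}

\begin{proof}[Proof of Theorem \ref{t:set}]
(ii)$\Rightarrow$(i). Apply Proposition~\ref{p:zero} to \eqref{e:Y} and the right closed set $Z=\{t:\wt u(X_t)=0\}$. It gives $\ol Z=Z$. The complement of $Z$ is $\{t:X_t\in D\}$.

(i)$\Rightarrow$(ii). Put $O:=\{t:X_t\in D\}$. If $m(D)=0$, then $O$ is a.s. open and Lebesgue-null, hence empty, and we take $u=0$. Otherwise, by Proposition~\ref{p:abs}(ii), it suffices to find an admissible $\rho$ with $[\rho>0]=D$ q.e.

Let $\mu$ be a probability measure equivalent to $m|_D$, and let $B:=(E\cup\{\Delta\})\setminus D$. Take the sets $B_n\supset B$ given by (A4), write $\sigma_n$ for their hitting times, and put
\[
\rho_n(x):=1-\EE^xe^{-\sigma_n},\qquad \rho:=\sum_{n\ge1}2^{-n}\rho_n .
\]
Each $1-\rho_n$ is $1$-excessive on $E\cup\{\Delta\}$ and equals $1$ on the finely open set $B_n$. Thus $\rho(X)$ is right continuous and $[\rho>0]\subset D$. The process
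\[
M^n_t:=e^{-t}\rho_n(X_t)1_{\{t<\sigma_n\}}=\EE^\mu\big[(e^{-t}-e^{-\sigma_n})^+\,\big|\,\mathcal F_t\big]
\]
is a right continuous nonnegative supermartingale. The second expression shows that $M^n_r>0$ a.s. on $\{r<\sigma_n\}$, for each rational $r$. A nonnegative supermartingale stays at $0$ once it or its left limit vanishes. Hence $\inf_{[0,r]}M^n>0$ a.s. on $\{r<\sigma_n\}$. Since $\sigma_n\uparrow T_B$, we obtain
\[
\inf_{s\le r}\rho(X_s)>0\ \text{ for all }r<T_B,\qquad\PP^x\text{-a.s., for a.e. }x\in D .
\]
We have $mP_q\ll m$. So, $\PP^m$-a.s., the same holds for the path shifted by any rational $q\ge0$ such that $X_q\in D$.

Let $t\in O$. By (i) there is a rational $q\le t$, with $q<t$ if $t>0$, such that $q\in O$ and $t-q<T_B\circ\theta_q$. Then $\inf_{[q,t]}\rho(X)>0$. This proves both $[\rho>0]=D$ q.e. and \eqref{e:adm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:x}]
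Let $w(y)$ be the $\PP^y$-probability that continuity in $G$ fails. As $w$ is excessive, $w(x)=0$ if and only if $m(w)=U_{\alpha_0}w(x)=0$. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cut}]
We use an iteration of the type of Schwarz's alternating method. For $i=0,1$ choose a continuous $\rho_i:E\to[0,1]$ with $[\rho_i=0]=A_i$ and $[\rho_i<1]\subset N_i$. Let $V_i,W_i$ be given by Proposition~\ref{p:abs}. Then $V_i$ vanishes outside $N_i$, and the functions in the range of $W_i$ vanish on $A_i$. Put $h':=h1_{E\setminus N_1}$ and
\[
k_0:=h1_{N_1}+V_1W_1h',\qquad l_n:=V_0W_0k_n,\qquad k_{n+1}:=V_1W_1l_n .
\]
The $k_n$ vanish outside $N_1$, and the $l_n$ vanish outside $N_0$. So Proposition~\ref{p:abs}(i) applies at each step. It gives $m(l_n)\le m(k_n)$ and, almost everywhere,
\begin{equation}\label{e:alt}
v=W_1h'+Uk_0,\qquad Uk_n=W_0k_n+Ul_n,\qquad Ul_n=W_1l_n+Uk_{n+1}.
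\end{equation}
Hence $1\ge Uk_0\ge Ul_0\ge Uk_1\ge\cdots$ a.e., and then q.e. by (A3).

The path avoids $N_0$ on $[T_j,R_j)$, and it avoids $N_1$ on $[0,T_0)$ and on $[R_j,T_{j+1})$. For a.e. $x$ and $i\ge1$, the strong Markov property therefore gives
\begin{align*}
\EE^x[e^{-\alpha T_j}Uk_i(X_{T_j})]&\le\EE^x[e^{-\alpha T_j}Ul_{i-1}(X_{T_j})]=\EE^x[e^{-\alpha R_j}Ul_{i-1}(X_{R_j})]\\
&\le\EE^x[e^{-\alpha R_j}Uk_{i-1}(X_{R_j})]=\EE^x[e^{-\alpha T_{j+1}}Uk_{i-1}(X_{T_{j+1}})].
\end{align*}
Start from $Uk_n(x)=\EE^x[e^{-\alpha T_0}Uk_n(X_{T_0})]$ and apply this $n$ times. The result is $Uk_n(x)\le\EE^xe^{-\alpha T_n}$. By \eqref{e:cross}, $U(\sum_nk_n)\le p$ a.e. Hence $Uk_n\to0$ a.e., and Lemma~\ref{l:mass} gives $\sum_nm(k_n)\le\ms(p)$.

The function $f:=\sum_n(k_n-l_n)$ thus has $L^1$-norm at most $2\ms(p)$. Put $u:=Uf$. By \eqref{e:alt},
\[
u=\sum_nW_0k_n,\qquad v-u=W_1h'+\sum_nW_1l_n\qquad\text{a.e.}
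\]
Both are nonnegative. The first vanishes on $A_0$ and the second on $A_1$.
\end{proof}

\subsection{Proofs for Section \ref{s:app}}\label{pf:3}

\begin{proof}[Proof of Corollary \ref{c:mp}]
For a rational $q\ge0$ and a closed set $F\subset E$, the set
\[
Z_{q,F}:=\{t\ge q:\ X_t\in F,\ X_s\in G\text{ for all }s\in[q,t]\}
\]
is progressive and right closed. If $u$ is flat on $G\cap F$, then a.s. $u(X)=0$ on $\ol{Z_{q,F}}$, by Proposition~\ref{p:zero}. We use this for countably many triples $(q,F,u)$. Let $t$ lie in an open interval spent in $G$, and let $q<t$ be a rational in that interval.

(i) By the Lindel\"of property, each set $D$ of a countable base of $G$ is covered by countably many sets $[u>0]$ with $u$ flat on $G\setminus D$. If $X_t\in D$, then $t\notin\ol{Z_{q,E\setminus D}}$, so the path lies in $D$ near $t$. It is therefore continuous at $t$.

(ii) Cover $\{(x,y)\in\ol G\times G:x\ne y\}$ by countably many open sets ${\rm int}\,F\times[u>0]$, with $F$ closed and $u$ flat on $G\cap F$. If $(X_{t-},X_t)$ belonged to one of them, we would have $t\in\ol{Z_{q,F}}$ and $u(X_t)>0$, which is impossible. So $X_{t-}=X_t$.
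\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cut}]
Choose open sets $N_0,N_1$ with disjoint closures and closed sets $A_i\subset N_i$, such that $A_1$ is a neighbourhood of $K$ and $E\setminus A_0$ is relatively compact in $D$. Then $\ol{N_1}$ is compact. By Theorem~\ref{t:cut} with $v=1$, we only have to find $p$.

(a) Take $\varphi\in C_c(E)$ equal to $1$ on $N_1$ and to $0$ on $N_0$. For large $\beta$, the function $\psi:=\beta U_\beta\varphi$ satisfies $\|\psi-\varphi\|_\infty\le1/3$. Also $\psi=Uf$, where $f=\beta\varphi-(\beta-\alpha)\psi$ is bounded and integrable. Thus
\[
\tfrac13\,\EE^xe^{-\alpha T_n}\le\EE^x\big[e^{-\alpha T_n}\psi(X_{T_n})-e^{-\alpha R_n}\psi(X_{R_n})\big]=\EE^x\int_{T_n}^{R_n}e^{-\alpha t}f(X_t)\,dt .
\]
Summing over $n$, we see that $p=3Uf^+$ will do.

(b) Let $H:=E\setminus\ol{N_0}$, with exit time $\tau$. Let $w$ be the $\alpha$-equilibrium potential of $N_1$ for the part of $X$ on $H$. Its equilibrium measure $\nu$ is finite, because $\ol{N_1}$ is a compact subset of $H$. If $C$ is the positive continuous additive functional with Revuz measure $\nu$, then
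\[
w(x)=\EE^x\int_0^\tau e^{-\alpha t}dC_t\quad\text{q.e.},\qquad \EE^mC_t\le t\,\nu(E);
\]
see \cite[Sections 2.2, 4.4 and 5.1]{FOT}. By fine continuity, $w(X_{T_n})=1$ on $\{T_n<\infty\}$. Moreover $T_n+\tau\circ\theta_{T_n}\le R_n$. Hence $\EE^xe^{-\alpha T_n}\le\EE^x\int_{T_n}^{R_n}e^{-\alpha t}dC_t$ for a.e. $x$. So \eqref{e:cross} holds with $p(x)=\EE^x\int_0^\infty e^{-\alpha t}dC_t$. This function is integrable, and $m(p-Q_tp)\le\EE^mC_t$ gives $\ms(p)\le\nu(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex1}]
The form norm is equivalent to the $H^1$-norm, and $L^1$ embeds continuously in the dual of $H^1$. So every $u\in D(\LL)$ lies in $H^1$, and $\mathcal E(u,v)=-\int v\,\LL u\,dx$ for all $v\in H^1$. In the sense of distributions on $(0,1)$, this gives
\[
u''=\LL u\,dx+\sum_j2^{-j}\big(u(a_j)-u(b_j)\big)(\delta_{a_j}-\delta_{b_j}).
\]
Suppose that $u=0$ on a nonempty open interval $J$. Then $u''$ has no atom in $J$, so $u(b_j)=u(a_j)=0$ whenever $a_j\in J$. These points $b_j$ are dense, hence $u\equiv0$. Thus $\LL$ is local, while Theorem~\ref{t:main}(ii) fails for $D=(0,1/2)$.
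\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex2}]
Convergence in the form norm implies $H^1$-convergence on each arc, so the form is closed by Fatou's lemma. It is clearly Markovian and strongly local. Its domain contains the Lipschitz functions, which are dense in $C(E)$. Given $u$ in the domain, replace it by the affine function of $s$ with the same endpoint values, on the segment and on all arcs $E_j$ with $j>n$. This gives continuous functions that converge to $u$ in the form norm as $n\to\infty$. So the form is regular, and it is associated with a diffusion by \cite[Theorem 7.2.2]{FOT}.

The Sobolev inequality on $E_1$ shows that $u\mapsto u_1(1)$ is continuous in the form norm. Hence $b$ has positive capacity, and the quasi-continuous version of $u$ takes the value $u_1(1)$ at $b$.

Let $u=Uf$ with $f$ bounded. Testing against functions supported in one arc, we get
\begin{equation}\label{e:arc}
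2^{-j}u_j''=2^{-j^2}(\LL u)_j,\qquad u_j(1)=\wt u(b),\qquad j\ge1 .
\end{equation}
For $0\le f\in L^1(m)$, the functions $U(f\wedge n)$ increase to $Uf$ pointwise, and by \eqref{e:arc} they converge in $W^{2,1}$ on each arc. So \eqref{e:arc} holds for all $u\in D(\LL)$. If $u$ vanishes on $[s<1/2]$ and $\LL u\in L^p(m)$, then H\"older's inequality gives
\[
|\wt u(b)|\le\int_0^1|u_j''|\,ds=2^j\int_{E_j}|\LL u|\,dm\le2^{\,j-j^2(1-1/p)}\|\LL u\|_{L^p(m)} .
\]
Letting $j\to\infty$ we get $\wt u(b)=0$. For the last assertion take $D=[s>1/2]$ and $K=\{b\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex3}]
Let $\kappa(x):=\prod_{q_j\le x}(1-2^{-j})$. This function is right continuous, bounded away from $0$, and discontinuous at each rational. We have $P_tf(x)=f(x+t)\kappa(x+t)/\kappa(x)$.

By Remark~\ref{r:m}, $m_0$ is equivalent to a measure $\mu U_{\alpha_0}$, hence to Lebesgue measure on some interval $J=(c,\infty)$ with $c\ge-\infty$. The process survives forever with positive probability. So every compact subinterval of $J$ is contained in some member of any given nest, and quasi-continuous functions are continuous on $J$.

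Let $u$ be quasi-continuous and equal a.e. to $Uf$, with $f\in L^p(m_0)$. The function
\[
\kappa(x)Uf(x)=\int_x^\infty e^{-\alpha(y-x)}\kappa(y)f(y)\,dy
\]
is continuous on $J$, and it equals $\kappa u$ there by right continuity. Since $u$ and $\kappa u$ are both continuous, $u$ vanishes at each rational in $J$, so $u=0$ on $J$. Under ${\rm Loc}_{m_0}(E)$ this applies to all the functions $\varphi_k(f_n-\varepsilon)$. It forces the nonnegative functions $f_n$ to vanish on $J$, and then they do not separate points.
\end{proof}

\section{Appendix: facts on right processes}

General references are \cite{Ge,Sh}.

\paragraph{(A1) Strong continuity.}
Under \eqref{e:m}, $(Q_t)$ is a strongly continuous contraction semigroup on $L^1(m)$. Indeed, let $w=Ug$, with $g$ integrable and $0<g\le1$. For $f\in C_b(E)$ we have $Q_t(wf)\to wf$ pointwise as $t\downarrow0$, and $|Q_t(wf)|\le\|f\|_\infty w$. Since $w>0$ and $w\cdot m$ is finite, the functions $wf$ are dense in $L^1(m)$.

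\paragraph{(A2) Potentials.}
If $w$ is $\alpha$-excessive, for instance $w=Uh$ with $h\ge0$, then $w(X)$ is a.s. right continuous. If $U|f|(x)<\infty$, then $\PP^x$-a.s. the path stays in $[U|f|<\infty]\cup\{\Delta\}$, and
\[
e^{-\alpha t}Uf(X_t)+\int_0^te^{-\alpha s}f(X_s)\,ds=\EE^x\Big[\int_0^\infty e^{-\alpha s}f(X_s)\,ds\,\Big|\,\mathcal F_t\Big]
\]
is a right continuous, uniformly integrable martingale.

\paragraph{(A3) From a.e. to q.e.}
By \eqref{e:m}, $\PP^m$-a.s. the path spends zero time in a given $m$-null set. Suppose that two functions are right continuous along $\PP^m$-almost every path. Then an inequality between them which holds a.e. on an open set holds q.e. on that set.

\paragraph{(A4) Shih's approximation theorem.}
(See \cite{Shih} and \cite[Section 12]{Ge}.) Regard the Borel right process $X$ as a conservative process on $E\cup\{\Delta\}$, and write $T_B=\inf\{t>0:X_t\in B\}$. Let $B$ be a Borel set and $\mu$ a probability measure with $\mu(B)=0$. Then there is a decreasing sequence of finely open, nearly Borel sets $B_n\supset B$ such that $T_{B_n}\uparrow T_B$, $\PP^\mu$-a.s. We use this only in Theorem~\ref{t:set}.

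\end{document}
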